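\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\XX}{\mathscr{X}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\inv}{inv}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\begin{document}

\title[Local-global principle]
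{Local-global principle for simply connected groups over curves over two dimensional local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be a $p$-adic field and $F$ the function field of a curve over $\kappa((t))$, a field of
cohomological dimension 4. We prove the local-global principle with respect to divisorial discrete valuations
for principal homogeneous spaces under every semisimple simply connected group over $F$ with no factor of type $A_n$.
There is no condition on $p$, on the curve or on the ramification of the group, and type $A_n$ has to be excluded.
The main step is the triviality of $R$-equivalence on such groups over $\kappa((x))((y))$.
For strongly inner groups, in particular for all groups of type $E_8$, both results also hold when $\kappa$ is a
totally imaginary number field.
\end{abstract}

\maketitle

\section{Introduction}

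Let $K$ be a complete discretely valued field with residue field $\kappa$ and let $F$ be a function field in one
variable over $K$. A discrete valuation of $F$ is {\it divisorial} if it comes from a codimension one point of a
regular proper model of $F$ over the valuation ring of $K$. For a linear algebraic group $G$ over $F$, put
$$\Sha_{div}(F,G)=\ker\Big(H^1(F,G)\to\prod_\nu H^1(F_\nu,G)\Big),$$
where $F_\nu$ runs over the completions of $F$ at these valuations. The {\it local-global principle} for
principal homogeneous spaces under $G$ is the assertion that this set is trivial.

Following the introduction of patching by Harbater, Hartmann and Krashen (\cite{HHK1}, \cite{HHK3}),
Colliot-Th\'el\`ene, Parimala and Suresh conjectured that the principle holds for semisimple simply connected
groups when $K$ is a $p$-adic field (\cite{CTPS}). For classical groups this was proved, under restrictions on $p$, in
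(\cite{Pr}, \cite{Hu}, \cite{PPS}, \cite{PS}). Here cd$(\kappa)=1$. On the other hand the principle fails for some
simply connected groups when cd$(\kappa)\geq 4$ (\cite{CHHKPS}). Suresh (\cite{Su}) asked what happens in between.
For groups of type $A_n$ in good characteristic, he proved the principle when cd$(\kappa)\leq 1$, and also when
cd$(\kappa)\leq 2$ provided the group is defined over $K$.

In this paper we study the two basic arithmetic residue fields of cohomological dimension 2. The groups are of
arbitrary type and need not be defined over $K$. Our main result is the following.

\begin{theorem}\label{intro-main} (\ref{lgp-local})
Let $\kappa$ be a $p$-adic field, $K=\kappa((t))$ and $F$ the function field of a curve over $K$.
Let $G$ be a semisimple simply connected group over $F$ with no factor of type $A_n$. Then
$\Sha_{div}(F,G)=\{1\}$.
\end{theorem}

The theorem covers the trialitarian groups and all groups of types $E_6$, $E_7$ and $E_8$, and $p=2$ is allowed.
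It becomes false for type $A_3$ (\ref{example}). Thus over these fields type $A$ is the only family in which the
principle can fail.

An absolutely almost simple simply connected group is {\it strongly inner} if it is the twist of a split group $G_s$ by
a $G_s$-torsor. All groups of types $G_2$, $F_4$ and $E_8$ are strongly inner.

\begin{theorem} (\ref{lgp-global})
Let $\kappa$ be a totally imaginary number field and $F$ the function field of a curve over $\kappa((t))$.
Then $\Sha_{div}(F,G)=\{1\}$ for every strongly inner group $G$ over $F$.
\end{theorem}

Both theorems rest on a computation of $R$-equivalence.

\begin{theorem}\label{intro-R} (\ref{R-local}, \ref{R-global})
Let $G$ be an absolutely almost simple simply connected group over $\Omega=\kappa((x))((y))$. Suppose that either
$\kappa$ is a $p$-adic field and $G$ is not of type $A_n$, or $\kappa$ is a totally imaginary number field and $G$ is
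strongly inner. Then $G(\Omega)/R=\{1\}$.
\end{theorem}

The fields $\kappa((x))((y))$ with $\kappa$ $p$-adic are those over which Platonov found algebras with nontrivial
$SK_1$ (\cite{Pl}). By (\ref{intro-R}), his examples have no counterpart of any other type over these fields, and the
Kneser-Tits problem has a positive answer there outside type $A$ (\ref{KT}). For fields of cohomological dimension at most 2,
see (\cite{CTGP}, \cite{Gi09}, \cite{Ces}).

The reason for the exception is the shape of the affine Dynkin diagram. Bruhat-Tits theory replaces $G$ by a reductive
group $H$ over $\kappa((x))$ whose derived group is simply connected. We then have to show that certain scalars $b$,
the values of the abelianization map of $H$, are products of norms. The Rost invariant gives one relation for each simple
factor of $H$. If the affine diagram is a tree, this relation says that the corestriction of a single class
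$(b)\cdot A_i$ vanishes, and corestriction is injective on $H^3$ of a two dimensional local field. If the diagram is a
cycle, two terms appear and they can cancel.

We use several earlier ideas. The description of $R$-trivial elements by norms is due to Gille and Merkurjev
(\cite{Gi97}, \cite{Me}). The group $H$ is a Levi subgroup of the affine Kac-Moody group of $G$, and it is used as
flasque resolutions are used in (\cite{CT}). The passage from $R$-equivalence to the local-global principle follows
the plan of (\cite{CHHKPS}, \cite{Su}). For anisotropic groups it is made possible by results of Gille and Parimala
(\cite{GP}) and of Sawant (\cite{Sa}). We do not treat residue fields of positive characteristic, general residue fields of
cohomological dimension 2, or groups which are not strongly inner when $\kappa$ is a number field.

The paper is organized as follows. In \S\ref{prel} we collect facts on $R$-equivalence, Tits algebras and the Rost
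invariant. In \S\ref{gen} we reduce the local-global principle to a statement on $R$-equivalence. In \S\ref{norms} we
compute some norm groups over two dimensional local fields. In \S\ref{dvf} we construct the group $H$, and in
\S\ref{three} we prove (\ref{intro-R}). The local-global principles are deduced in \S\ref{lgp}, and \S\ref{typeA}
contains the example of type $A_3$.

\section{Preliminaries}\label{prel}

All fields have characteristic 0 and reductive groups are connected. We call a field {\it arithmetic} if it is a
$p$-adic field or a totally imaginary number field. We write Brauer groups additively and put
$H^3(k)=H^3(k,\Q/\Z(2))$. For $b\in k^*$ and $A\in\Br(k)$ we have the cup product $(b)\cdot A\in H^3(k)$.

Let $G$ be a reductive group over $k$. The elements which are $R$-equivalent to 1 form a normal subgroup $RG(k)$ of
$G(k)$, with quotient $G(k)/R$. Unipotent elements and values of $k$-cocharacters lie in $RG(k)$.

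\begin{lemma}\label{exponent}
The group $G(k)/R$ has finite exponent.
\end{lemma}

\begin{proof}
By the Jordan decomposition, every class is represented by an element $s$ of a maximal $k$-torus $T$. The degree $d$
of the splitting field $k'$ of $T$ is bounded in terms of the rank of $G$, and $s^d\in N_{k'/k}(T(k'))\subseteq RT(k)$.
\end{proof}

We use the following three known results.

\begin{theorem}\label{norm-principle} (\cite[Theorem 3.9]{Me}, see also \cite{Gi97})
Let $\nu:H\to T$ be a surjective homomorphism from a reductive group to a torus over $k$. For every finite extension
$k'/k$ we have $N_{k'/k}(\nu(RH(k')))\subseteq\nu(RH(k))$.
\end{theorem}

\begin{theorem}\label{ctgp} (\cite[Theorem 4.5]{CTGP})
If $k$ is arithmetic and $G$ is semisimple simply connected over $k$, then $G(k)/R=\{1\}$.
\end{theorem}

\begin{theorem}\label{finite} (\cite[Theorem 1.2]{CGR})
Let $G_s$ be a split semisimple simply connected group over $\Q$. Every torsor under $\Aut(G_s)$ or under
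$G_s\rtimes\Aut(G_s)$ over a field is induced from a torsor under a finite subgroup defined over $\Q$.
\end{theorem}

\begin{cor}\label{constant}
A semisimple simply connected group over $k((\pi))$ becomes isomorphic, over $k((\pi^{1/e}))$ for some $e$, to a group
defined over $k$.
\end{cor}

\begin{proof}
A torsor under a finite group $S$ is split by some $k'((\pi^{1/e}))$ with $k'/k$ finite Galois. Over $k((\pi^{1/e}))$ it is
therefore given by a cocycle $\Gal(k'/k)\to S(k')$.
\end{proof}

Let $M$ be a semisimple simply connected group over $k$ with center $C$ and adjoint group $M^{ad}$. Let $\Pi(M)$ be the
Galois module of coweights modulo coroots. Every cocharacter of $M^{ad}$ has a class in $\Pi(M)$. A Galois
invariant element $\omega\in\Pi(M)$ killed by $n$ defines a homomorphism $\mu_n\to C$. For $b\in k^*$ we denote by
$\omega(b)\in H^1(k,C)$ the image of the Kummer class of $b$.

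Suppose that $M$ is absolutely almost simple. The Weyl invariant form for which short coroots have square length 2 maps
coweights to weights, and induces a homomorphism $\rho$ from $\Pi(M)$ to the character group of $C$. For $\omega$ Galois invariant, let
$$A(\omega)\in\Br(k)$$
be the Tits algebra of the character $\rho(\omega)$ (\cite[\S 27]{KMRT}). It is additive in $\omega$.
If $\alpha$ is a long simple root, then $\rho$ takes the class of the fundamental coweight $\varpi_\alpha^\vee$ to that of the
fundamental weight $\varpi_\alpha$.

By a theorem of Garibaldi and Merkurjev (\cite[Theorem 1.2]{GM}), the composite of $H^1(k,C)\to H^1(k,M)$ with the Rost invariant
$H^1(k,M)\to H^3(k)$ is, up to sign, the cup product with the Tits class of $M$ for the pairing defined by $\rho$. The
projection formula then gives the following.

\begin{prop}\label{rost}
Let $k'/k$ be a finite extension, $\omega\in\Pi(M)$ an element invariant over $k'$ and $b\in k'^*$. The Rost invariant of
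the image of $\cores_{k'/k}(\omega(b))$ in $H^1(k,M)$ is $\pm\cores_{k'/k}((b)\cdot A(\omega))$.
\end{prop}

\begin{lemma}\label{cochar}
Let $M$ be absolutely almost simple and simply connected over an arithmetic field $k$. Let $\omega\in\Pi(M)$ be Galois
invariant. If $A(\omega)=0$, then $M^{ad}$ has a $k$-cocharacter of class $\omega$.
\end{lemma}

\begin{proof}
We may assume that $\omega\neq0$. Then $\omega$ is the class of a unique minuscule coweight $\varpi_\alpha^\vee$. The root
$\alpha$ is long and Galois invariant. It is enough to show that $M$ has a maximal parabolic $k$-subgroup of type $\alpha$,
for then $\varpi_\alpha^\vee$ is a $k$-cocharacter of the center of a Levi subgroup in $M^{ad}$. By the Hasse principle for projective
homogeneous spaces (\cite[Satz 4.3.3]{Ha}), we may assume that $k$ is $p$-adic.

Let $M_0$ be the quasi-split inner form of $M^{ad}$ and $\Lambda\subset M_0$ the standard Levi subgroup obtained by removing
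$\alpha$. For reductive groups $B$ over $k$ there is a functorial bijection between $H^1(k,B)$ and the torsion subgroup of
the Galois coinvariants of $\pi_1(B)$ (\cite[Theorem 1.2]{Ko}). Let $\tau$ be a coweight representing a class in $H^1(k,M_0)$
which defines $M$. The invariant of $A(\omega)$ is $\pm\langle\varpi_\alpha,\tau\rangle$ modulo $\Z$. Since $A(\omega)=0$, after
subtracting a multiple of $\alpha^\vee$ from $\tau$ we have $\langle\varpi_\alpha,\tau\rangle=0$. Then $\tau$ lies in the
$\Q$-span of the coroots of $\Lambda$, and so it is torsion in $\pi_1(\Lambda)$. Hence our class comes from $H^1(k,\Lambda)$, and the
parabolic subgroup exists.
\end{proof}

\section{Generalities}\label{gen}

In this section $\kappa$ is any field of characteristic 0, $K=\kappa((t))$, $F$ is the function field of a curve over $K$
and $G$ is an absolutely almost simple simply connected group over $F$. We use the notation of (\cite{HHK3}).
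Let $\XX$ be a regular projective model of $F$ with special fibre $X$. For a point $P$ of $X$, let $F_P$ be the field of fractions of the
completed local ring at $P$. Let $\PP$ be a finite set of closed points which contains the singular points of the reduced curve $X$
and meets each component. We have the fields $F_U$ for the components $U$ of $X\setminus\PP$, and the fields $F_\wp$ for the
branches $\wp$ of $X$ at points of $\PP$. Let $\Sha_\PP(F,G)$ be the set of classes in $H^1(F,G)$ which are trivial over all
the $F_U$ and all the $F_P$ with $P\in\PP$. By (\cite[Corollary 3.6]{HHK3}),
\begin{equation}\label{cosets}
\Sha_\PP(F,G)\simeq\prod_{P\in\PP}G(F_P)\,\backslash\prod_\wp G(F_\wp)\,/\prod_U G(F_U).
\end{equation}
Each $F_\wp$ is isomorphic to $\kappa'((x))((y))$ for some finite extension $\kappa'$ of $\kappa$.

The next proof is a variant of the loop torsor method of (\cite{GP}).

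\begin{prop}\label{points}
Every element of $\Sha_{div}(F,G)$ lies in $\Sha_\PP(F,G)$ for some $\XX$ and $\PP$.
\end{prop}

\begin{proof}
Let $Y$ be a $G$-torsor with class in $\Sha_{div}(F,G)$, and let $G_s$ be the split form of $G$ over $\Q$. The pair $(G,Y)$ is a form
of $(G_s,G_s)$, whose automorphism group is $G_s\rtimes\Aut(G_s)$. By (\ref{finite}), $Y$ is the twist of the variety $G_s$ by a
torsor under a finite group $S$. Let $V$ be a smooth projective $S$-equivariant compactification of $G_s$ over $\Q$. Its twist
$\bar Y$ is a smooth compactification of $Y$. Choose $\XX$ such that the $S$-torsor is unramified outside a divisor with strict
normal crossings which contains $X$.

Let $P\in X$ be a closed point with residue field $k$. Write the completed local ring as $k[[x,y]]$, with the divisor contained in
$xy=0$. By Abhyankar's lemma, the $S$-torsor is split by a Galois extension $F'/F_P$, where $F'$ is the field of fractions of
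$k'[[x^{1/e},y^{1/e}]]$ for some $e$ and some finite extension $k'/k$. It is given by a cocycle $(c_\sigma)$ with values in
$S(F')=S(k')$.

The completion of $F$ at the exceptional divisor of the blow-up of $P$ is $k(y/x)((x))$. Hence $Y$ has a point over
$\Omega=k((y/x))((x))$. The algebra $\Omega'=\Omega\otimes_{F_P}F'$ is the field $k'(((y/x)^{1/e}))((x^{1/e}))$. So there is
$z\in V(\Omega')$ with $c_\sigma\sigma(z)=z$ for all $\sigma\in\Gal(F'/F_P)$. The rank two valuation of $\Omega'$ is Galois invariant
and has residue field $k'$. The specialization of $z$ is thus a point of $V(k')\subseteq V(F')$ satisfying the same equations.
Therefore $\bar Y(F_P)\neq\emptyset$. Since $F_P$ is a large field (\cite{Pop}), $\bar Y(F_P)$ is Zariski dense, and so
$Y(F_P)\neq\emptyset$.

By hypothesis $Y(F_\eta)\neq\emptyset$ for the generic points $\eta$ of $X$. The result follows from (\cite[Corollary 5.9]{HHK3}).
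\end{proof}

\begin{theorem}\label{criterion}
Suppose that $G(\Omega)/R=\{1\}$ for every field $\Omega\supset F$ which is isomorphic to $\kappa'((x))((y))$ with $\kappa'/\kappa$
finite. Then $\Sha_{div}(F,G)=\{1\}$.
\end{theorem}

\begin{proof}
We may replace $K$ by its algebraic closure in $F$. By (\ref{points}), it is enough to show that there is only one double coset in
(\ref{cosets}). After enlarging $\PP$, we may assume that it is the fibre over $\infty\in\mathbb P^1_\kappa$ of a finite morphism
$\XX\to\mathbb P^1_{\kappa[[t]]}$ (\cite[\S 3]{HHK3}). We use two facts.

First, the set $\prod_PG(F_P)\cdot\prod_UG(F_U)$ contains a neighbourhood $W$ of 1 in $\prod_\wp G(F_\wp)$. This is
(\cite[Proposition 3.7(1)]{GP}), which holds for all reductive groups, applied to the Weil restriction of $G$ to the function field of
$\mathbb P^1_K$ as in (\cite[\S 4]{GP}).

Second, for any field $F'\supset F$ and any finite set of pairwise independent nontrivial valuations $v$ of $F'$, the group $RG(F')$ is
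dense in $\prod_vRG(F'_v)$ (\cite[Theorem 3]{Sa}). We apply this to $F_P$ and the branches at $P$. Since $RG(F_\wp)=G(F_\wp)$,
the group $\prod_PG(F_P)$ is dense in $\prod_\wp G(F_\wp)$.

Hence $\prod_\wp G(F_\wp)=\prod_PG(F_P)\cdot W=\prod_PG(F_P)\cdot\prod_UG(F_U)$.
\end{proof}

\section{Norm groups over two dimensional local fields}\label{norms}

Let $L$ be a field, $Z=\prod L_i$ an \'etale $L$-algebra with the $L_i$ fields, and $A=(A_i)\in\Br(Z)$. For an extension $E/L$, let
$A_E$ be the image of $A$ in $\Br(Z\otimes_LE)$. Put
$$\KK(A)=\{b\in L^*\mid (b)\cdot A_i=0\in H^3(L_i)\text{ for all }i\}.$$
Let $\NN(A)$ be the subgroup of $L^*$ generated by the elements $N_{E/L}(c)^m$, where $m\geq1$, $E/L$ is a finite field extension with
$mA_E=0$, and $c\in E^*$. It is clear from the definition that
\begin{equation}\label{formal}
N_{E/L}(\NN(A_E))\subseteq\NN(A),\qquad\NN(mA)^m\subseteq\NN(A),\qquad L^{*n}\subseteq\KK(A)\cap\NN(A)\ \text{ if }nA=0.
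\end{equation}

For the rest of this section, $\kappa$ is a $p$-adic field and $L=\kappa((x))$. Every finite extension of $L$ is again a field of this kind.
We prove that $\KK(A)\subseteq\NN(A)$ in the cases needed in \S\ref{three}.

The residue map and the invariant of local class field theory give an isomorphism $\inv:H^3(L)\to\Q/\Z$, and these isomorphisms
commute with corestriction. Put $\phi_i(b)=\inv((b)\cdot A_i)$ for $b\in L^*$, so that $\KK(A)=\bigcap\ker\phi_i$. The projection formula has the
following consequences.
\begin{enumerate}
\item[(P1)] $\sum_i\phi_i(b)=\inv((b)\cdot\cores_{Z/L}A)$.
\item[(P2)] For $E/L$ finite and $c\in E^*$, the sum of the invariants of $(c)\cdot A_E$ over the factors of $L_i\otimes_LE$ is
$\phi_i(N_{E/L}(c))$.
\item[(P3)] If every $L_i\otimes_LE$ is a field and $N_{E/L}(c)\in\KK(A)$, then $c\in\KK(A_E)$.
\end{enumerate}

\begin{lemma}\label{parameter}
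Suppose that $nA=0$ and let $e$ be a multiple of all the $n[L_i:L]$. Let $b\in\KK(A)$ be a parameter of $L$ such that $T^e+b$ is
irreducible over every $L_i$. Then $b\in\NN(A)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a root of $T^e+b$ and $E=L(\beta)$. Then $-\beta$ is a parameter of $E$ with norm $b$, and $-\beta\in\KK(A_E)$ by (P3).
By Abhyankar's lemma, the field $L_i\otimes_LE$ is unramified over $E$, and its ramification index over $L_i$ is divisible by $n$. So $A_i$ is
unramified over this field, and its specialization is, up to sign, the residue of $(-\beta)\cdot A_i=0$. Hence $A_E=0$.
\end{proof}

\begin{prop}\label{split}
If $Z$ is a product of copies of $L$, then $\KK(A)\subseteq\NN(A)$.
\end{prop}

\begin{proof}
Suppose that $nA=0$ and let $b\in\KK(A)$. After multiplying by an $n^{\rm th}$ power, we have $b=wx^f$ with $w\in\kappa^*$ and $f>0$. Since $w$ is a
reduced norm from a division algebra of degree $f$ over $\kappa$, we have $w=N_{\kappa'/\kappa}(w')$ for some field $\kappa'$ of degree $f$ over $\kappa$.
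The parameter $w'x$ of $E=\kappa'((x))$ has norm $b$. By (P3) and (\ref{parameter}), $w'x\in\NN(A_E)$. Hence $b\in\NN(A)$.
\end{proof}

\begin{prop}\label{cubic}
If $[Z:L]=3$, $3A=0$ and $\cores_{Z/L}A=0$, then $\KK(A)\subseteq\NN(A)$.
\end{prop}

\begin{proof}
We have $L^{*3}\subseteq\NN(A)$. If $Z$ is not a field, it is split by an extension of degree at most 2. Then $\KK(A)^2\subseteq\NN(A)$ by
(\ref{split}) and (\ref{formal}), and we are done.

Suppose that $Z$ is a field. By (P1), $\KK(A)=L^*$. By (\ref{parameter}) with $e=9$, every parameter of $L$ which is not a cube in $Z$ lies in
$\NN(A)$. If some parameter is a cube in $Z$, then $Z/L$ is totally ramified, and a unit of $L$ which is a cube in $Z$ is a cube in $L$.
So at most one class of parameters modulo $L^{*3}$ is excluded. The classes of parameters form a coset of $\kappa^*/\kappa^{*3}$, a group with
at least 3 elements. Hence the remaining classes generate $L^*/L^{*3}$.
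\end{proof}

We turn to the prime 2. The group $\kappa^*/\kappa^{*2}$ has at least 4 elements, and so $L^*/L^{*2}$ has at least 8. We call a square class
{\it odd} or {\it even} according to the parity of its valuation. The even classes are those of $\kappa^*/\kappa^{*2}$.
For the Hilbert symbol of $\kappa$, each nontrivial class is orthogonal to the same positive number of nontrivial classes. By Hall's marriage
theorem, there is a permutation $b\mapsto b^\sharp$ of the nontrivial even classes such that $b$ is a norm from $\kappa(\sqrt{b^\sharp})$. For $b$ odd,
put $b^\sharp=-b$. We obtain a permutation of all the nontrivial square classes of $L$ such that $b$ is a norm from $L(\sqrt{b^\sharp})$.
We call a nontrivial class $b$ {\it regular} if $b^\sharp$ is not a square in any $L_i$.

\begin{lemma}\label{regular}
Suppose that $A$ is killed by a power of 2, that $[Z:L]\leq4$, that no $L_i$ is cubic, and that $L^{*2}\subseteq\KK(A)\cap\NN(A)$.
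Let $b\in\KK(A)$ be regular. If $b$ is odd, or if every $L_i$ is generated over $L$ by square roots of elements of $L$, then $b\in\NN(A)$.
\end{lemma}

\begin{proof}
Let $e$ be a large power of 2. Recall that $T^e+b$ is irreducible over a field $k$ if $-b\notin k^{*2}$ and $b\notin4k^{*4}$.

Suppose that $b$ is odd. We may assume that it is a parameter. Since $b$ is regular, $-b\notin L_i^{*2}$. If $b\in4L_i^{*4}$, then $Z=L_i$ is a totally
ramified quartic extension. In that case we replace $b$ by $bc^2$ with $c\in\kappa^*\setminus\pm\kappa^{*2}$, and then $b\notin4L_i^{*4}$. Now apply
(\ref{parameter}).

Suppose that $b$ is even and the $L_i$ are generated by square roots. We may assume that $b\in\kappa^*$. Let $\kappa'=\kappa(\sqrt{b^\sharp})$ and
$E=\kappa'((x))$, and write $b=N_{\kappa'/\kappa}(w)$. Each $L_i\otimes_LE$ is a field, so $wx\in\KK(A_E)$ by (P3). An element of $E^*$ which is a square in
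$L_i\otimes_LE$ lies in $L^*E^{*2}$, and so its norm to $L$ is a square. The norm of $-wx$ is $bx^2$, which is not a square. Moreover the ramification
index of $L_i\otimes_LE$ over $E$ is at most 2. Thus $T^e+wx$ is irreducible over $L_i\otimes_LE$. By (\ref{parameter}), $wx\in\NN(A_E)$, and hence
$bx^2\in\NN(A)$.
\end{proof}

\begin{prop}\label{quartic}
We have $\KK(A)\subseteq\NN(A)$ in each of the following cases:
\begin{enumerate}
\item[i)] $[Z:L]=4$, $2A=0$ and $\cores_{Z/L}A=0$;
\item[ii)] $[Z:L]\leq3$ and $2A=0$;
\item[iii)] $[Z:L]=2$, $4A=0$ and $2\cores_{Z/L}A=0$.
\end{enumerate}
\end{prop}

\begin{proof}
i) Let $W=\KK(A)/L^{*2}$. Let $s$ be the number of quadratic extensions of $L$ which embed in some $L_i$. There are exactly $s$ nontrivial square classes which
are not regular. Hence
\begin{equation}\label{count}
\text{if }|W|>2s,\text{ then }W\text{ is generated by regular classes.}
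\end{equation}
By (P1), $\sum\phi_i=0$. We argue according to the degrees of the $L_i$, for all fields $L$ at once. The case $(1,1,1,1)$ is (\ref{split}).

{\it Degrees $(2,1,1)$.} Here $s=1$. If $\phi_1=0$, then $\phi_2=\phi_3$ and $|W|\geq4$, and we conclude by (\ref{count}) and (\ref{regular}).
Suppose that $\phi_1(a)\neq0$ for some $a\in L^*$. By (\ref{regular}), we only need to consider a nontrivial class $b\in\KK(A)$ which is not regular. Then
$b=N_{L_1/L}(c)$ for some $c$. By (P2), the invariants of $(c)\cdot A_{L_1}$ at the two factors of $L_1\otimes_LL_1$ are equal, and they vanish at the other
factors of $Z\otimes_LL_1$. Replacing $c$ by $ac$ changes the first two invariants and no others, and multiplies $b$ by a square. So we may assume that
$c\in\KK(A_{L_1})$. Then $c\in\NN(A_{L_1})$ by the previous case, and $b\in\NN(A)$.

{\it Degrees $(2,2)$.} Here $\phi_1=\phi_2$, so $|W|\geq4$. If $L_1\simeq L_2$, then $s=1$. If $\phi_1=0$, then $|W|\geq8$ and $s\leq2$. In both cases
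(\ref{count}) and (\ref{regular}) apply. Otherwise, a nontrivial class which is not regular is a norm from $L_1$ or $L_2$, say from $L_1$. Since $L_2\otimes_LL_1$ is a field, the argument
just given reduces us to degrees $(2,1,1)$ over $L_1$.

{\it Degree $4$.} Here $\phi_1=0$ and $W=L^*/L^{*2}$. If $L_1$ is biquadratic, then $s=3$, and (\ref{count}) and (\ref{regular}) apply. Otherwise $s\leq1$.
There are at least 4 odd classes and at most one of them is not regular. So the regular odd classes generate $W$, and (\ref{regular}) applies.

{\it Degrees $(3,1)$.} Over the cubic factor the degrees become $(2,1,1)$ or $(1,1,1,1)$. Hence $\KK(A)^3\subseteq\NN(A)$ by (\ref{formal}). Since
$L^{*2}\subseteq\NN(A)$, we are done.

ii) Add to $Z$ one factor $L$ with the class $\cores_{Z/L}A$, and then factors $L$ with the class 0 until the degree is 4. This changes neither $\KK(A)$ nor $\NN(A)$, and i) applies.

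iii) By (\ref{split}), we may assume that $Z$ is a field. By (P1), $2\phi_1=0$. Thus $\KK(2A)=L^*$, and $\NN(2A)=L^*$ by ii). By (\ref{formal}),
$L^{*2}\subseteq\NN(A)$. The group $\KK(A)$ has index at most 2 in $L^*$, and $s=1$. So (\ref{count}) and (\ref{regular}) apply.
\end{proof}

\section{$R$-equivalence over a complete discretely valued field}\label{dvf}

Let $E$ be a field with absolute Galois group $\Gamma$. Let $\Omega=E((y))$ and let $G$ be an absolutely almost simple simply connected group over $\Omega$.
We recall the following from (\cite[\S\S 4.6, 5.1, 5.2]{BT} and \cite[\S\S 3, 4]{Ti}).

The group $G$ is quasi-split over the maximal unramified extension $\Omega^{nr}$. Let $\Delta$ be its affine Dynkin diagram over $\Omega^{nr}$. The group $\Gamma$ acts on
$\Delta$. A parahoric subgroup of $G(\Omega)$ is a group $Q=\GG(E[[y]])$, where $\GG$ is the smooth affine model of $G$ attached to a $\Gamma$-stable facet of the building over $\Omega^{nr}$.
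The special fibre of $\GG$ is connected. Let $\bar H_Q$ be its maximal reductive quotient. The types of the vertices of the facet form a $\Gamma$-stable subset $J$ of $\Delta$,
which is a single orbit if $Q$ is maximal. Let $S$ be a maximal split torus of $G$ over $\Omega^{nr}$ whose apartment contains the facet. Let $a_i$, $i\in\Delta$, be the vector parts of the simple affine roots
of an alcove adjacent to the facet. Then the based root datum of $\bar H_Q$ has cocharacter lattice $X_*(S)$, simple roots $a_i$ and simple coroots $a_i^\vee$ for $i\in\Delta\setminus J$.
The action of $\Gamma$ on this based root datum permutes the $a_i^\vee$, $i\in\Delta$, through its action on $\Delta$.

Let $Q_0$ be a minimal parahoric subgroup. Since $G$ is simply connected, $G(\Omega)$ is generated by the parahoric subgroups $Q\supseteq Q_0$. For each of them, $Q_0$ is
the inverse image in $Q$ of the group of $E$-points of a minimal parabolic subgroup of $\bar H_Q$.

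\begin{lemma}\label{parahoric}
For every parahoric subgroup $Q$, there is a surjective homomorphism $\bar H_Q(E)/R\to G(\Omega)/R$.
\end{lemma}

\begin{proof}
Let $Q^+$ be the kernel of $Q\to\bar H_Q(E)$. The reduction of an element of $Q^+$ lies in the unipotent radical of the special fibre and has an $n^{\rm th}$ root there.
The $n^{\rm th}$ power map of $\GG$ is \'etale at unipotent elements. By Hensel's lemma, every element of $Q^+$ is an $n^{\rm th}$ power for all $n$. So
$Q^+\subseteq RG(\Omega)$ by (\ref{exponent}).

The special fibre of $\GG$ has a Levi subgroup, which we identify with $\bar H_Q$. Since $\bar H_Q$ is linearly reductive, its Hochschild cohomology vanishes in positive
degrees. Hence its inclusion lifts to compatible homomorphisms to $\GG$ over the rings $E[[y]]/(y^n)$. Embed $\GG$ as a closed subgroup of some $GL_N$. By the same vanishing, these
homomorphisms are conjugate to a constant representation by a single element of $GL_N(E[[y]])$. So they come from a homomorphism
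$\psi:\bar H_Q\times_EE[[y]]\to\GG$. We have $Q=Q^+\psi(\bar H_Q(E))$ and $\psi(R\bar H_Q(E))\subseteq RG(\Omega)$. Thus $Q\to G(\Omega)/R$ factors through $\bar H_Q(E)/R$.

The group $\bar H_Q(E)$ is generated by unipotent elements and the $E$-points of a minimal parabolic subgroup. Therefore all the parahoric subgroups containing $Q_0$ have the same image
in $G(\Omega)/R$ as $Q_0$. Since they generate $G(\Omega)$, this image is the whole group.
\end{proof}

From now on $Q$ is maximal and $\bar H=\bar H_Q$. Let $\Z[\Delta]$ be the permutation module with basis $e_i$, $i\in\Delta$. The map
$$\Z[\Delta]\to X_*(S),\qquad e_i\mapsto a_i^\vee,$$
is onto. Indeed, its image is stable under the Weyl group, and so contains the coroots of all the affine roots. Since $G$ is simply connected and quasi-split over $\Omega^{nr}$, the lattice
$X_*(S)$ is the direct sum of the corresponding lattices for the rank one subgroups attached to the simple relative roots. Each of these subgroups is a Weil restriction of $SL_2$ or $SU_3$, and has a
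parahoric subgroup with reductive quotient $SL_2$.

The kernel of this map is generated by one element with positive coefficients, which is therefore fixed by $\Gamma$. The morphism of based root data defines a central extension
$$1\to\G_m\to H\to\bar H\to1$$
over $E$, where $H$ has cocharacter lattice $\Z[\Delta]$ and simple coroots $e_i$, $i\notin J$. (One constructs it for the quasi-split inner form of $\bar H$ and twists.)
By Hilbert 90 and (\ref{parahoric}), {\it the group $G(\Omega)/R$ is a quotient of $H(E)/R$}.

Fix $j\in J$ and let $L/E$ be the fixed field of its stabilizer. The derived group $M$ of $H$ is simply connected with Dynkin diagram $\Delta\setminus J$, and the torus $H/M$ has
cocharacter lattice $\Z[J]$. So we have an exact sequence
\begin{equation}\label{nu}
1\to M\to H\buildrel\nu\over\to R_{L/E}\G_m\to1.
\end{equation}
Let $\omega\in\Pi(M)$ be the class of $e_j$. Its component at a simple factor of $M$ vanishes unless the corresponding connected component of $\Delta\setminus J$ is adjacent to $j$.
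The components adjacent to $j$ form a Galois set over $L$. Let $Z=\prod L_i$ be the associated \'etale $L$-algebra. For each $i$, choose a component in the corresponding orbit. Let $E_i/E$ be
its field of definition and $M_i$ the absolutely almost simple factor of $M$ over $E_i$ which it defines, so that $L_i=LE_i$. Let $\omega_i\in\Pi(M_i)$ be the component of $\omega$. We put
$$A_i=A(\omega_i)\in\Br(L_i),\qquad A=(A_i)\in\Br(Z).$$

\begin{prop}\label{sufficient}
Let $\kappa$ be an arithmetic field and suppose that $E=\kappa$ or $E=\kappa((x))$. Then $\NN(A)\subseteq\nu(RH(E))$.
\end{prop}

\begin{proof}
Let $E'/L$ be a finite extension such that $M^{ad}$ has an $E'$-cocharacter $\lambda$ of class $m\omega$. The lattice $\Z[\Delta]$ consists of the pairs formed by a coweight of $M$ and an element of $\Z[J]$
with the same class in $\Pi(M)$. So $\lambda$ lifts to a unique cocharacter $\mu$ of $H$ with $\nu\circ\mu=me_j$, and $\mu$ is defined over $E'$. For $c\in E'^*$ we have
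$\mu(c)\in RH(E')$. By (\ref{norm-principle}),
\begin{equation}\label{innu}
N_{E'/L}(c)^m=N_{E'/E}(\nu(\mu(c)))\in\nu(RH(E)).
\end{equation}

Now let $E'/L$ be any finite extension with $mA_{E'}=0$. If $E=\kappa$, then a cocharacter $\lambda$ as above exists, by (\ref{cochar}) applied to each simple factor of $M$ over $E'$, and we are done.

Suppose that $E=\kappa((x))$. Let $\pi$ be any parameter of $E'$ and write $E'=\kappa'((\pi))$. By (\ref{constant}), over some $E''=\kappa'((\pi^{1/e}))$ the group $M$ comes from a group $M_0$ over $\kappa'$.
The Tits algebras attached to the components of $m\omega$ in the simple factors of $M_0$ split over a Laurent series field, and so they are split. By (\ref{cochar}), $M^{ad}$ has an $E''$-cocharacter of class $m\omega$.
Since $N_{E''/E'}(-\pi^{1/e})=-\pi$, (\ref{innu}) for $E''$ gives $N_{E'/L}(-\pi)^m\in\nu(RH(E))$. The parameters generate $E'^*$, and the result follows.
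\end{proof}

\begin{cor}\label{reduction}
In the situation of (\ref{sufficient}), suppose that $M(E)/R=\{1\}$ and $\nu(H(E))\subseteq\NN(A)$. Then $G(\Omega)/R=\{1\}$.
\end{cor}

\begin{proof}
By (\ref{nu}) and (\ref{sufficient}), $H(E)=RH(E)\cdot M(E)=RH(E)$.
\end{proof}

\begin{cor}\label{two}
Let $\kappa$ be an arithmetic field. Then $R$-equivalence is trivial on every semisimple simply connected group over $\kappa((y))$.
\end{cor}

\begin{proof}
By Weil restriction we may assume that the group is absolutely almost simple. We use the above notation with $E=\kappa$. By (\ref{ctgp}) and (\ref{reduction}), it is enough to show that $\NN(A)=L^*$.
Suppose that $nA=0$ and let $d=[Z:L]$. Choose a central simple algebra $D$ over $L$ whose local index is divisible by $n\cdot d!$ at each of the finitely many places of $L$ above which $A$ is not split.
Then every finite splitting field of $D$ splits $A$. Since $L$ is arithmetic, the reduced norm of $D$ is onto. Hence $\NN(A)=L^*$.
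\end{proof}

If $G$ is not of type $A_n$, then $\Delta$ is a tree. It is either the extended Dynkin diagram of $G$, or, when $G$ is not split over $\Omega^{nr}$, a chain containing a multiple edge (\cite[4.2]{Ti}).

\begin{prop}\label{necessary}
Suppose that $\Delta$ is a tree or that $J=\{j\}$. Then for every $b\in\nu(H(E))$ and every $i$,
$$\cores_{L_i/E_i}((b)\cdot A_i)=0\in H^3(E_i).$$
\end{prop}

\begin{proof}
Let $\Delta_i$ be the chosen component of $\Delta\setminus J$. We claim that its stabilizer in $\Gamma$ is transitive on the vertices of $J$ adjacent to it. We may assume that $\Delta$ is a tree. Then $\Gamma$ fixes its center $o$,
a vertex or the midpoint of an edge. So all the vertices of $J$ are at the same distance from $o$. Let $j'=\gamma j\neq j$ be adjacent to $\Delta_i$. The interior vertices of the path from $j$ to $j'$ lie in $\Delta_i$.
This path starts in the direction of $o$, since otherwise $j'$ would be further from $o$ than $j$. Thus $\Delta_i$ contains the neighbour of $j$ in the direction of $o$, and in the same way that of $j'$.
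Hence $\gamma\Delta_i=\Delta_i$, which proves the claim.

Let $C$ be the center of $M$. The center of $H$ is an extension of $R_{L/E}\G_m$ by $C$. So the connecting map $L^*\to H^1(E,M)$ of (\ref{nu}) factors through a homomorphism $\delta:L^*\to H^1(E,C)$.
Since $b$ is the norm from $L$ to $E$ of the point $e_j(b)$ of $R_{L/E}\G_m$, we have $\delta(b)=\pm\cores_{L/E}(\omega(b))$. Restrict this class to $E_i$ and project it to the center of $M_i$.
The double coset formula gives one term for each orbit on $J$ of the Galois group of $E_i$. The terms of the vertices not adjacent to $\Delta_i$ vanish. By the claim only one term is left, namely
$\pm\cores_{L_i/E_i}(\omega_i(b))$. Since $b\in\nu(H(E))$, its image in $H^1(E_i,M_i)$ is trivial. The result follows from (\ref{rost}).
\end{proof}

\begin{lemma}\label{relation}
Suppose that $G$ is of type $D_n$ ($n\geq4$), $E_6$ or $E_7$ and splits over $\Omega^{nr}$. Then $\cores_{Z/L}A=0$.
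\end{lemma}

\begin{proof}
Consider the Lie algebra of the special fibre of $\GG$ as a representation of the Levi subgroup $\bar H$. Its nonzero weights are the roots of $G$, each with multiplicity one. For $i\notin J$, the character $a_i-a_j$ is
neither a root nor zero. So the irreducible representation with highest weight $-a_j$ occurs exactly once, and it is therefore defined over $L$. Thus the Tits algebra of the weight $a_j$ of $M$ over $L$ is split.
Since $G$ is simply laced, $a_j$ restricts to $\rho(\omega_i)$ on the center of $M_i$. Hence this Tits algebra is $\sum_i\cores_{L_i/L}A_i$.
\end{proof}

\section{$R$-equivalence over $\kappa((x))((y))$}\label{three}

We keep the notation of \S\ref{dvf}, with $\kappa$ an arithmetic field, $E=\kappa((x))$ and $\Omega=\kappa((x))((y))$. By (\ref{two}), $M(E)/R=\{1\}$. So by (\ref{reduction}), in order to prove that
$G(\Omega)/R=\{1\}$ it is enough to prove that $\nu(H(E))\subseteq\NN(A)$.

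\begin{theorem}\label{R-local}
Let $\kappa$ be a $p$-adic field. Let $G$ be an absolutely almost simple simply connected group over $\Omega=\kappa((x))((y))$ which is not of type $A_n$. Then $G(\Omega)/R=\{1\}$.
\end{theorem}

\begin{proof}
The diagram $\Delta$ is a tree, and the corestriction $H^3(L_i)\to H^3(E_i)$ is an isomorphism (\S\ref{norms}). Hence $\nu(H(E))\subseteq\KK(A)$ by (\ref{necessary}). It remains to show that $\KK(A)\subseteq\NN(A)$.

If $Z$ is a product of copies of $L$, this is (\ref{split}). Otherwise some automorphism of $\Delta$ fixes $j$ and moves one of its neighbours. The diagrams of types $G_2$, $F_4$ and $E_8$, and those of the ramified groups
of types $^3D_4$ and $^2E_6$, have no nontrivial automorphisms. The remaining possibilities are as follows.

\smallskip
a) {\it $\Delta$ has a multiple edge.} Then $j$ is the branch vertex of $\tilde B_n$, or the middle vertex of the chain attached to $C_n$ or to a ramified $^2D_n$. So $J=\{j\}$. There are at most three components, and they are of type
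$A_1$, $B_k$ or $C_k$. Hence $2A=0$ and (\ref{quartic}, ii) applies.

\smallskip
b) {\it $\Delta=\tilde D_4$ and $j$ is the central vertex.} There are four components of type $A_1$, so $2A=0$. By (\ref{relation}), (\ref{quartic}, i) applies.

\smallskip
c) {\it $\Delta=\tilde D_n$ with $n\geq5$ and $j$ is a branch vertex.} Two of the components adjacent to $j$ are end vertices of $\Delta$, and their classes are killed by 2. There is at most one more component. It is defined over $L$, and by
(\ref{relation}) its class is also killed by 2. So (\ref{quartic}, ii) applies.

\smallskip
d) {\it $\Delta=\tilde D_n$ with $n\geq6$ even and $j$ is the middle vertex.} There are two components of type $D_{n/2}$, and $\omega_i$ is the class of the first fundamental coweight, which has order 2.
So (\ref{quartic}, ii) applies.

\smallskip
e) {\it $\Delta=\tilde E_6$ and $j$ is the branch vertex.} There are three components of type $A_2$, so $3A=0$. By (\ref{relation}), (\ref{cubic}) applies.

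\smallskip
f) {\it $\Delta=\tilde E_7$ and $j$ is the branch vertex.} The components are of types $A_3$, $A_3$ and $A_1$. Thus $Z=Z'\times L$ with $[Z':L]=2$, and $A=(A',A'')$ with $4A'=0$ and $2A''=0$. By (\ref{relation}),
$A''=-\cores_{Z'/L}A'$. Hence $\NN(A)=\NN(A')$, and (\ref{quartic}, iii) gives $\KK(A)\subseteq\KK(A')\subseteq\NN(A')$.
\end{proof}

\begin{theorem}\label{R-global}
Let $\kappa$ be a totally imaginary number field and $G$ a strongly inner group over $\Omega=\kappa((x))((y))$. Then $G(\Omega)/R=\{1\}$.
\end{theorem}

\begin{proof}
By Steinberg's theorem, $G$ is the twist of the split group $G_s$ by a cocycle with values in $G_s(\Omega^{nr})$. This group preserves the types of the vertices of the building. So $\Gamma$ acts trivially on $\Delta$,
$J=\{j\}$ and $L_i=E_i=L=E$. By (\ref{necessary}), $\nu(H(E))\subseteq\KK(A)$.

After changing the cocycle by a coboundary, we may assume that the vertex which defines $Q$ belongs to the standard alcove of $G_s$. Then the cocycle takes its values in the stabilizer of this vertex. Hence $\bar H$ is the twist of a split
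semisimple group $\bar H_s$ by an $\bar H_s$-torsor. The fundamental group of $\bar H_s$ is generated by $a_j^\vee$, so the kernel of $M\to\bar H$ is $\mu_g$ for some $g$. The Tits class of $M$ therefore comes from $H^2(E,\mu_g)$.
It follows that the $A_i$ generate a cyclic subgroup of $\Br(E)$. Let $D$ be a generator.

Let $b\in\KK(A)$. Then $(b)\cdot D=0$. Over a complete discretely valued field whose residue field is a totally imaginary number field, this implies that $b$ is a reduced norm from $D$ (\cite[Theorem 4.12]{PPS}).
A field which splits $D$ splits $A$, and so $b\in\NN(A)$.
\end{proof}

For isotropic absolutely almost simple simply connected groups, $RG(\Omega)$ is the subgroup generated by the unipotent elements (\cite[Th\'eor\`eme 7.2]{Gi09}). So we obtain the following.

\begin{cor}\label{KT}
Let $G$ be as in (\ref{R-local}) or (\ref{R-global}). If $G$ is isotropic, then $G(\Omega)$ is generated by its unipotent elements.
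\end{cor}

\section{Local-global principle}\label{lgp}

We now prove the main theorems. The first is stated in a slightly more general form.

\begin{theorem}\label{lgp-local}
Let $\kappa$ be a $p$-adic field and $F$ the function field of a curve over $\kappa((t))$. Let $G$ be a semisimple simply connected group over $F$. Suppose that, for each simple factor of $G$ of type $A_n$, the underlying
central simple algebra has square-free index. Then $\Sha_{div}(F,G)=\{1\}$.
\end{theorem}

\begin{proof}
The group $G$ is a product of groups $R_{F'/F}(G')$ with $F'/F$ finite and $G'$ absolutely almost simple (\cite[Theorem 26.8]{KMRT}). A divisorial discrete valuation of $F'$ restricts to one of $F$. By Shapiro's lemma, we may therefore
assume that $G$ is absolutely almost simple. We check the hypothesis of (\ref{criterion}).

If $G$ is not of type $A_n$, it holds by (\ref{R-local}). If $G$ is of type $A_n$, then over any field $G/R$ is the reduced Whitehead group (\cite[\S 18]{Vo}) or the reduced unitary Whitehead group (\cite{CM}) of the underlying algebra.
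These groups are trivial when the index is square-free, by the theorems of Wang and Yanchevski\u\i\ (cf. \cite[\S 17]{KMRT}).
\end{proof}

\begin{theorem}\label{lgp-global}
Let $\kappa$ be a totally imaginary number field and $F$ the function field of a curve over $\kappa((t))$. Let $G$ be a strongly inner group over $F$, for instance a group of type $G_2$, $F_4$ or $E_8$.
Then $\Sha_{div}(F,G)=\{1\}$.
\end{theorem}

\begin{proof}
Combine (\ref{criterion}) and (\ref{R-global}).
\end{proof}

\begin{cor}
Let $F$ and $G$ be as in (\ref{lgp-local}) or (\ref{lgp-global}). Let $\Sigma$ be a finite set of discrete valuations of $F$ which are trivial on $\kappa((t))$. Then $G(F)$ is dense in $\prod_{\nu\in\Sigma}G(F_\nu)$.
\end{cor}

\begin{proof}
We may assume that $G$ is absolutely almost simple. Each $F_\nu$ has the form $\kappa'((x))((y))$ with $\kappa'/\kappa$ finite, so $G(F_\nu)=RG(F_\nu)$. Now apply (\cite[Theorem 3]{Sa}).
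\end{proof}

\section{Groups of type $A_3$}\label{typeA}

In this section we show that the hypothesis on the factors of type $A_n$ in (\ref{lgp-local}) cannot be dropped. The example places Platonov's algebra at the nodes of a curve, in the spirit of (\cite[\S 7]{CHHKPS}).

Let $\kappa$ be a $p$-adic field and let $a,b\in\kappa^*$ with $[\kappa(\sqrt a,\sqrt b):\kappa]=4$. We use three known facts. For a biquaternion algebra $B$ over a field $k$, there is an injective homomorphism
$r:SK_1(B)\to H^4(k,\Z/2)$, due to Rost, which is compatible with field extensions (\cite{Me2}). The algebra $(a,u)\otimes(ab,v)$ has nontrivial $SK_1$ over $\kappa((u))((v))$ and over $\kappa((v))((u))$ (\cite{Pl}).
Finally, an algebra of period 2 over a Laurent series field in one variable over a $p$-adic field has index at most 2.

\begin{prop}\label{example}
Let $F$ be the function field of the curve $w^2=v(1-v)(v-t)$ over $\kappa((t))$ and let $B=(a,t)\otimes(b,v)$. Then $\Sha_{div}(F,SL_1(B))\neq\{1\}$.
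\end{prop}

\begin{proof}
Let $G=SL_1(B)$. Blowing up the point $v=w=t=0$ of the Weierstrass model gives a regular model. Its special fibre consists of two smooth rational curves of multiplicity one, which meet transversally in two $\kappa$-points.
Let $\PP$ be the set of these two points. At each of them $u=t/v$ and $v$ are local parameters, and $B$ is Brauer equivalent to $(a,u)\otimes(ab,v)$. The divisor of $v$ on the generic fibre is divisible by 2, so $B$ is unramified outside the special fibre.

Let $\wp$ be a branch of the special fibre at any closed point $P$. For $g\in G(F_\wp)$, let $\iota_\wp(g)\in\Z/2$ be the local invariant of the class in $\Br(\kappa(P))$ obtained from $r(g)$ by taking residues twice.
The two residue maps are isomorphisms. So by Platonov's theorem, the homomorphism
$$\iota=\sum\iota_\wp:\prod_\wp G(F_\wp)\to\Z/2,$$
where $\wp$ runs over the four branches at $\PP$, is onto. We show that it vanishes on the images of the groups $G(F_P)$ and $G(F_U)$.

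Let $P\in\PP$ and $g\in G(F_P)$. The sum of the invariants of the double residues of $r(g)$, over all the height one primes of $\kappa[[u,v]]$, is zero (\cite[\S 1]{Ka}). At a prime other than $(u)$ and $(v)$, the algebra $B$ is unramified.
So it has index at most 2 over the completion, and $r(g)$ vanishes there. Hence $\iota(g)=0$.

Let $g\in G(F_U)$. By the reciprocity law for the projective curve $\bar U$, the sum of the $\iota_\wp(g)$ over the branches of $\bar U$ at all its closed points is zero. At a point $P\notin\PP$, the function $v$ is the product of a unit, a power of $t$ and a square.
So over $F_\wp$ the algebra $B$ comes from $\kappa(P)((t))$ and has index at most 2. Thus $\iota_\wp(g)=0$ at these points, and again $\iota(g)=0$.

By (\ref{cosets}), $\Sha_\PP(F,G)\neq\{1\}$. Since $\Sha_\PP(F,G)\subseteq\Sha_{div}(F,G)$ (\cite[Proposition 8.2]{HHK3}), the result follows.
\end{proof}

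\end{document}
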